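\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Sharp propagation at Lagrangian radial points]{Sharp thresholds and removable singularities at a Lagrangian submanifold of radial points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A21, 35S05, 31B15}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\hS}{\hat\Sigma}

\begin{document}

\begin{abstract}
Let $P$ be a pseudodifferential operator with real homogeneous principal symbol whose Hamilton vector field is radial on a Lagrangian submanifold. Haber and Vasy proved two regularity statements at a single point of this submanifold, one for low and one for high Sobolev orders. We determine exactly the orders for which each statement is true, endpoints included, without assuming that $P$ is classical. The answer involves three averages of the subprincipal symbol and a capacity. For every level of a priori regularity, including those below the threshold, we also characterize the subsets of the radial set that occur as the singular set of a solution. Finally, we prove the statement on Lagrangian regularity that Haber and Vasy conjectured.
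\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of a distribution $u$, given that of $Pu$, at a point where the Hamilton vector field of $P$ is radial. The propagation theorem of Duistermaat and H\"ormander \cite{DH} is vacuous at such a point. When the radial points form a Lagrangian submanifold, Melrose \cite{Me} and Vasy \cite{Va} proved estimates near the whole submanifold, and Haber and Vasy \cite{HV} localized them to a single point. These results give sufficient conditions on the Sobolev orders. We find conditions that are necessary and sufficient.

For general symbols, the optimal ranges can be strictly larger than those of \cite{HV}. Moreover, the regularity one has to assume and the regularity one can conclude turn out to have different thresholds. For classical symbols, we settle the endpoint, where the answer depends on whether the threshold function has a local maximum at the point. In both cases we go below the threshold and describe all possible singular sets inside the radial set. This yields a sharp lower bound for their Hausdorff dimension.

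The theorems are stated in Section~\ref{s:statements}. Section~\ref{s:normal} gives a normal form, and Section~\ref{s:ode} converts it to an ordinary differential equation. Section~\ref{s:capacity} contains the capacity argument. The theorems are proved in Section~\ref{s:proofs}, assuming two counterexamples that are constructed in Section~\ref{s:construction}. Section~\ref{s:iterative} treats Lagrangian regularity.

\subsection{Basic Setup}

Let $X$ be a manifold of dimension $n=d+1\ge2$ with a smooth positive density. We write $\Psi^m(X)$ for the properly supported operators with symbols in $S^m=S^m_{1,0}$. Let $\kappa:T^*X\setminus o\to S^*X$ be the quotient map. Wavefront sets are regarded as subsets of $S^*X$, and $\WF^\infty=\WF$.

Throughout, the assumptions are those of \cite[Theorem 1.5]{HV}. The operator $P\in\Psi^m(X)$ has a real homogeneous principal symbol $p$, and $H_p$ is radial and nonvanishing on a conic Lagrangian submanifold $\Lambda\subset\{p=0\}$. We put $\hS=\kappa(\{p=0\})$ and $L=\kappa(\Lambda)$, so that $\dim L=d$, and we fix $q\in L$. Let $\Gamma_q$ be the set of points of $S^*X\setminus\{q\}$ that tend to $q$, in either time direction, under the rescaled Hamilton flow. We study the following assertions, each understood for all $u\in\mathcal D'(X)$.
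\begin{itemize}
\item[$(A_s)$] If $q\notin\WF^{s-m+1}(Pu)$ and $q\notin\overline{\Gamma_q\cap\WF^s(u)}$, then $q\notin\WF^s(u)$.
\item[$(B_{r,s})$] If $q\notin\WF^{s-m+1}(Pu)$ and $q\notin\WF^r(u)$, then $q\notin\WF^s(u)$.
\end{itemize}
The second is of interest only for $r<s$.

Choose $\zeta>0$, homogeneous of degree one near $\kappa^{-1}(q)$, and a representative of $\sigma_{m-1}(\im P)$, where $\im P=(P-P^*)/2i$. For $y\in L$ near $q$ and $t\ge0$, set
\begin{equation}\label{e:f}
f(t,y)=\frac{m-1}2-\frac{\zeta\,\sigma_{m-1}(\im P)}{H_p\zeta},\qquad F(t,y)=\int_0^tf(t',y)\,dt',
\end{equation}
where the quotient is evaluated at the point of $\Lambda$ over $y$ with $\zeta=e^t$. The function $f$ and all its derivatives are bounded. If $\sigma_{m-1}(\im P)$ has a homogeneous representative, as it does for classical $P$, we use that representative and write $f=f(y)$.

\subsection{Known Results}

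\begin{thm}[Haber--Vasy {\cite[Theorem 1.5 and Section 1.5.1]{HV}}]\label{t:HV}
Let $s_0=\liminf_{t\to\infty}f(t,q)$ and $s_1=\limsup_{t\to\infty}f(t,q)$. Then $(A_s)$ holds for $s<s_0$, and $(B_{r,s})$ holds for $s>r>s_1$.
\end{thm}

The formulas in \cite{HV} also involve shrinking neighborhoods of $q$. They agree with the ones above because $f$ is uniformly Lipschitz in $y$.

For a whole compact source or sink, Dyatlov and Zworski \cite[Section E.4]{DZ} state the threshold condition as a time average along the flow. In that global setting Wang \cite{Wa} obtained endpoint estimates in Besov spaces. Molodyk and Vasy \cite[Section 3.3]{MV} proved localized estimates for more general radial sets. For classical $P$, Haber \cite{Ha} found the normal form $zD_z+p_0(y)$, and he suggested that it should have a nonclassical version. Lemma~\ref{l:normal} below is such a version. We know of no earlier necessary and sufficient condition for $(B_{r,s})$, and of no earlier description of the singular sets in $L$.

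\subsection{Thresholds and polar sets}

Define
\begin{gather*}
s_-=\liminf_{T\to\infty}\,\inf_{t\ge0}\frac{F(t+T,q)-F(t,q)}T,\qquad
s_+=\limsup_{T\to\infty}\,\sup_{t\ge0}\frac{F(t+T,q)-F(t,q)}T,\\
s_*=\liminf_{t\to\infty}\frac{F(t,q)}t .
\end{gather*}
In the language of stability theory \cite[Chapter III]{DK}, $s_\pm$ are the Bohl exponents of $e^{F(t,q)}$ and $s_*$ is its lower Lyapunov exponent. We have
\[
s_0\le s_-\le s_*\le s_+\le s_1 .
\]

Fix coordinates on $L$ near $q$, and let $B(y,\rho)$ denote an open Euclidean ball.

\begin{define}
The \emph{$r$-energy} of a finite positive measure $\mu$ supported near $q$ in $L$ is
\[
I_r(\mu)=\int_0^\infty\!\!\int e^{(2r+d)t-2F(t,y)}\,\mu\bigl(B(y,e^{-t})\bigr)\,d\mu(y)\,dt .
\]
A set $K\subset L$ near $q$ is \emph{$r$-polar} if $I_r(\mu)=\infty$ for every nonzero $\mu$ with compact support contained in $K$.
\end{define}

If $f$ is constant and $d-2(f-r)>0$, the $r$-polar sets are those of zero Riesz capacity for the kernel $|y-y'|^{-(d-2(f-r))}$. By Lemma~\ref{l:invariance}, neither the thresholds nor the polar sets depend on the choices made.

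\subsection{Statement of Theorems}\label{s:statements}

\begin{thm}\label{t:main}
\begin{enumerate}
\item $(A_s)$ holds if and only if $s<s_-$.
\item For $r<s$, $(B_{r,s})$ holds if and only if $s>s_+$ and $q$ has an $r$-polar neighborhood in $L$.
\item Such a neighborhood exists if $r>s_*$, and does not exist if $r<s_*$.
\end{enumerate}
\end{thm}

For example, the model operator \eqref{e:P0} can be chosen with $f=\sin t+\sin\log(1+t)$. Theorem~\ref{t:HV} then gives $(A_s)$ for $s<-2$ and $(B_{r,s})$ for $s>r>2$. In fact $(A_s)$ holds exactly for $s<-1$. By Theorem~\ref{t:main} and Lemma~\ref{l:polar}, $(B_{r,s})$ with $r<s$ holds exactly for $s>1$ and $r\ge-1/\sqrt2$.

The sufficiency in (2) is a special case of the next theorem, which allows any a priori regularity.

\begin{thm}\label{t:sets}
Let $s>s_+$ and $r<s$, and let $K\subset L$ be closed. The following are equivalent.
\begin{enumerate}
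\item[(a)] There is $u$ with $q\notin\WF^r(u)\cup\WF^{s-m+1}(Pu)$ such that $\WF^s(u)\cap L$ coincides with $K$ near $q$.
\item[(b)] For some neighborhood $V$ of $q$ in $L$, no nonempty relatively open subset of $K\cap V$ is $r$-polar.
\end{enumerate}
When they hold, $u$ can be chosen with $q\notin\WF(Pu)$.
\end{thm}

In the setting of \cite[Theorem 1.4]{HV}, which includes all differential operators satisfying our assumptions, the results take the following form.

\begin{cor}\label{c:classical}
Suppose $\sigma_{m-1}(\im P)$ has a homogeneous representative.
\begin{enumerate}
\item $(A_s)$ holds if and only if $s<f(q)$.
\item For $r<s$, $(B_{r,s})$ holds if and only if $f\le r$ on a neighborhood of $q$ in $L$.
\item Let $r<f(q)<s$. If $q\notin\WF^r(u)\cup\WF^{s-m+1}(Pu)$ and $q\in\WF^s(u)$, then for every neighborhood $V$ of $q$ in $L$,
\[
\dim_H\bigl(\WF^s(u)\cap V\bigr)\ge d-2\bigl(f(q)-r\bigr).
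\]
Every number in $[0,d]$ exceeding the right side is the dimension of $\WF^s(u)\cap V$, for some such $u$ and all small $V$.
\end{enumerate}
\end{cor}

When the data are smooth, only one threshold remains.

\begin{thm}\label{t:smooth}
Suppose $q\notin\WF(Pu)$ and $q\notin\overline{\Gamma_q\cap\WF(u)}$. Then either $q\notin\WF(u)$, or $\sup\{s:q\notin\WF^s(u)\}=s_*$. Both cases occur.
\end{thm}

The result on Lagrangian regularity is Theorem~\ref{t:iterative}. We work with scalar operators in the Sobolev scale, and we do not treat the families $P-iQ_\tau$ of \cite[Theorem 1.6]{HV}.

\subsection{Sketch of Proofs}

After a conjugation and a partial Fourier transform, $P$ becomes $\partial_t+c(t,y)$, where $t=\log\zeta$ and $\re c=f$. Microlocalizing at $q$ amounts to keeping only the frequencies in $y$ below $\epsilon e^t$. The equation can be integrated forward in $t$ when $s<s_-$, and backward from infinity when $s>s_+$. For $s\in[s_-,s_+]$ the relevant Hardy inequality fails, which produces a counterexample.

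For $s>s_+$, a solution is the sum of a regular term and $e^{-\int c\,dt}v(y)$, where $v$ is a distribution on $L$. The singular set in $L$ is $\supp v$. The main task is to decide which supports are compatible with $H^r$ regularity. A measure of finite energy gives an admissible $v$. Conversely, on a polar set we write an arbitrary test function as an integral in $t$ of functions that are smooth at scale $e^{-t}$ and have small weighted norm. This forces $v=0$. The step adapts the smooth truncation of potentials due to Maz'ya and to Adams and Polking; see \cite[Section 3.3]{AH}. For constant coefficients, the link between decay of a solution and the dimension of its Fourier support appears in Agmon and H\"ormander \cite{AgH}.

\section{Classical Dynamics and Normal Form}\label{s:normal}

We use the standard calculus of Fourier integral operators, including Egorov's theorem \cite[Chapter 25]{Ho}.

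\begin{lem}\label{l:invariance}
Near $q$, the function $F$ changes only by a bounded function if we change the choices in \eqref{e:f}, multiply $P$ on the left by an elliptic operator with real homogeneous principal symbol, or conjugate $P$ by a microlocally unitary Fourier integral operator. The numbers $s_\pm,s_*$ and the $r$-polar sets are unaffected by these operations, and by changes of coordinates on $L$.
\end{lem}

\begin{proof}
On $\Lambda$ we have $H_pe=le\,H_p\zeta/\zeta$ for every $e$ homogeneous of degree $l$. Hence a change of $\zeta$ only translates $t$ by a bounded function of $y$. A change of density adds to $\sigma_{m-1}(\im P)$ a multiple of $H_pe$ with $e\in C^\infty(X)$, and this vanishes on $\Lambda$. A change of representative alters $f$ by $O(e^{-t})$.

If $E\in\Psi^l$ has real homogeneous principal symbol $e$, then
\[
\sigma_{m+l-1}(\im EP)=e\,\sigma_{m-1}(\im P)+p\,\sigma_{l-1}(\im E)+\tfrac12H_pe .
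\]
On $\Lambda$ the last term contributes $-l/2$ to $f$, which cancels the change of order. For unitary conjugation, apply Egorov's theorem to $P$ and to $\im P$. Finally, a change of coordinates distorts balls by bounded factors, and these are absorbed by a translation in $t$.
\end{proof}

Use coordinates $(y,z)\in\RR^d\times\RR$ with dual variables $(\eta,\zeta)$, and put $\theta=\eta/\zeta$ for $\zeta>0$. Let $q_0$ be the ray $y=\theta=0$, $z=0$, $\zeta>0$.

\begin{lem}\label{l:symplectic}
There are homogeneous symplectic coordinates near $\kappa^{-1}(q)$ in which $q=q_0$, $\Lambda=\{z=0,\eta=0\}$, and $p=ez$ with $e$ real, homogeneous and nonvanishing.
\end{lem}

\begin{proof}
As in \cite[Lemma 2.1]{HV}, the first two properties follow from \cite[Theorem 21.2.8]{Ho}. On $\Lambda$, $dp$ is then a nonzero multiple of $dz$. Thus $p$ is a nonvanishing multiple of $z-\gamma(y,\theta)$, with $\gamma=O(|\theta|^2)$. The functions
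\[
\gamma_\tau=\tau^{-1}\gamma(y,\tau\theta),\qquad \ell_\tau=-\zeta\tau^{-2}\gamma(y,\tau\theta)=-\zeta\gamma_\tau/\tau
\]
are smooth for $\tau\in[0,1]$, and $\gamma_0=0$. Since $\gamma_\tau$ is independent of $z$, we have $H_{\ell_\tau}\gamma_\tau=0$. Also
\[
H_{\ell_\tau}z=\partial_\zeta\ell_\tau=\tau^{-1}(\theta\cdot\partial_\theta\gamma_\tau-\gamma_\tau)=\partial_\tau\gamma_\tau .
\]
Hence $(\partial_\tau+H_{\ell_\tau})(z-\gamma_\tau)=0$. The flow of $H_{\ell_\tau}$ is homogeneous and symplectic. It fixes $\Lambda$ pointwise, so it exists up to $\tau=1$ near $q_0$. At that time it pulls $z-\gamma$ back to $z$.
\end{proof}

Fix $\chi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and a smooth $\rho$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $c\in C_b^\infty(\RR_t\times\RR^d_y)$, let $P_0$ be the operator with left symbol
\begin{equation}\label{e:P0}
z\zeta+i\bigl(c(\log\zeta,y)-\tfrac12\bigr)\rho(\zeta)\chi_0(\eta/\zeta).
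\end{equation}
Since $\im(zD_z)=\frac12$, its function $f$ is $\re c$.

\begin{lem}\label{l:normal}
There are $c\in C_b^\infty$ and elliptic Fourier integral operators $\mathcal A$, $\mathcal B$ of orders $1-m$ and $0$, associated with the coordinate change of Lemma~\ref{l:symplectic} and its inverse, such that $\mathcal AP\mathcal B=P_0$ microlocally near $q_0$. Moreover $\re\int_0^tc\,dt'=F+O(1)$ for $y$ near $0$.
\end{lem}

\begin{proof}
Conjugate by a microlocally unitary operator and multiply by an operator with principal symbol $\zeta/e$. This gives an operator with left symbol $z\zeta+a$, $a\in S^0$, in $U=\{|y|,|z|,|\theta|<\epsilon\}$. Let $c=\frac12-ia(y,0,0,e^t)$ for $y\in B(0,\epsilon)$ and $t\ge0$, extended to an element of $C_b^\infty$ after shrinking $\epsilon$. The last assertion follows from Lemma~\ref{l:invariance}.

We now compute with full symbols in $U$, modulo $S^{-\infty}$. Suppose the symbol of $P^{(j)}$ differs from that of $P_0$ by $g\in S^{-j}$, where $g|_\Lambda=0$ if $j=0$. This holds for $j=0$ with the operator just obtained. Write $g=g|_{z=0}+z\zeta g'$ with $g'\in S^{-j-1}$, and set
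\[
b(y,\eta,\zeta)=-i\int_1^\infty g(y,0,\eta,\tau\zeta)\,\frac{d\tau}\tau .
\]
Applying $\partial_y^\alpha\partial_\eta^\beta(\zeta\partial_\zeta)^l$ to $g(y,0,\eta,\tau\zeta)$ gives $O((\tau\zeta)^{-j-|\beta|})$. If $j=|\beta|=0$, it gives $O(|\eta|/\tau\zeta)$. Hence $b\in S^{-j}(U)$, and $i\zeta\partial_\zeta b=-g|_{z=0}$.

Let $B$ and $G$ have symbols $e^b$ and $g'$. Modulo $S^{-j-1}$, the symbol of $B^{-1}[P^{(j)},B]$ is $i\zeta\partial_\zeta b$. Therefore $P^{(j+1)}=(1-G)B^{-1}P^{(j)}B$ differs from $P_0$ by a symbol of order $-j-1$. The factors at step $j\ge1$ differ from the identity by terms of order $-j$, so their products can be summed asymptotically.
\end{proof}

From now on $P=P_0$, $m=1$ and $q=q_0$, and we set
\[
\Phi(t,y)=\int_0^tc(t',y)\,dt',\qquad F=\re\Phi .
\]
We use $(y,\theta)$ as coordinates on $\hS=\{z=0\}$ near $q$. Then $q=0$, $L=\{\theta=0\}$, and the flow is $(y,\theta)\mapsto(y,e^\tau\theta)$. In particular, $\Gamma_q\cap\hS=\{y=0,\theta\ne0\}$ near $q$.

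\section{Reduction to an Ordinary Differential Equation}\label{s:ode}

\subsection{Families}
Write $h=e^{-t}$, $D=D_y$, and
\[
\HH^s=e^{-st}L^2\bigl((0,\infty)_t\times\RR^d_y\bigr),\qquad \PP=\partial_t+c .
\]
A family $w(t)$ is \emph{tempered} if $w\in e^{Nt}L^2((0,\infty);H^{-N}(\RR^d))$ for some $N$. For such $w$, we say that $(y_0,\theta_0)\notin\wf^s(w)$ if $b(y,hD)w\in\HH^s$ for some $b\in C_c^\infty(\RR^{2d})$ with $b(y_0,\theta_0)\ne0$. We say that $(y_0,\theta_0)\notin\wf(w)=\wf^\infty(w)$ if one $b$ works for all $s$.

By the semiclassical calculus \cite[Chapter 4]{Zw}, a bounded family of semiclassical operators of order zero, microsupported in a compact set disjoint from $\wf^s(w)$, maps $w$ into $\HH^s$. Since $e^{-Nt}e^{\pm\Phi(t,\cdot)}$ is bounded in $C_b^\infty(\RR^d)$ for large $N$, multiplication by $e^{\pm\Phi}$ preserves both temperedness and $\wf$.

For $u\in H^{-\infty}(\RR^n)$ define the tempered family
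\[
\TT u(t,y)=e^{t/2}\int e^{-ize^t}u(y,z)\,dz,\qquad t>0 .
\]
Then $\TT zD_z=i(\partial_t+\frac12)\TT$. Hence, for $u$ compactly supported in $z$,
\begin{equation}\label{e:intertwine}
\wf(\TT P_0u-i\PP\TT u)\subset\{|\theta|\ge1\}.
\end{equation}

\begin{lem}\label{l:dictionary}
\begin{enumerate}
\item Let $s\le\infty$ and $q\notin\WF^s(P_0u)$. Let $\psi\in C_c^\infty(\RR^n)$ equal $1$ near $0$ and have small support, and put $w=\TT(\psi u)$. Then $w$ and $\PP w$ are tempered, $0\notin\wf^s(\PP w)$, and $\WF^\sigma(u)=\wf^\sigma(w)$ near $q$ for all $\sigma\le s$.
\item Suppose $\partial_t^jw\in e^{Nt}L^2((0,\infty);H^{-N})$ for one $N$ and all $j$. Then there is $u$ such that, near $q$ and for all $s\le\infty$, $\WF^s(u)=\wf^s(w)$ and $\WF^s(P_0u)=\wf^s(\PP w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ have left symbol $\zeta^s\rho(\zeta)b(y,\eta/\zeta)$. Then $\TT Bu=e^{st}b(y,hD)\TT u$. By Plancherel's theorem, $Bu\in L^2$ if and only if $b(y,hD)\TT u\in\HH^s$. If $u\in H^{-\infty}$ is of class $H^\infty$ outside a slab $|z|\le R$, then so is $Bu$, for a larger slab. For such $u$, compactness in $z$ gives
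\begin{equation}\label{e:projection}
\wf^s(\TT u)=\{(y,\theta):(y,z,\theta,1)\in\WF^s(u)\text{ for some }z\}.
\end{equation}
This applies to $u$ and to $P_0u$ whenever $u\in H^{-\infty}$ is compactly supported in $z$.

In (1), $u$ is microlocally $H^{s+1}$ at the points near $q$ with $z\ne0$, by ellipticity. So for $(y,\theta)$ near $0$ and all $z$, $P_0\psi u$ is microlocally $H^s$, and $\psi u$ is microlocally $H^s$ unless $z=0$. Now apply \eqref{e:intertwine} and \eqref{e:projection}.

In (2), let $w'=\rho(t)\chi_0(hD)w$, so that $\partial_t^jw'\in\HH^{-2N}$ for all $j$. Let $u'$ have Fourier support in $\zeta\ge1$ and satisfy $\TT u'=w'$. Its Fourier support lies in $|\eta|\le2\zeta$, and $\partial_\zeta=e^{-t}\partial_t$. Thus $z^ju'\in H^{j-2N}$ for all $j$. If $\psi\in C_c^\infty(\RR_z)$ equals $1$ near $0$, it follows that $(1-\psi)u'$ and $z(1-\psi)u'$ belong to $H^\infty$. Take $u=\psi u'$. It is smooth for $z\ne0$, and both $\TT u-w'$ and $\PP(\TT u-w')$ lie in every $\HH^s$. Apply \eqref{e:intertwine} and \eqref{e:projection} again.
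\end{proof}

\subsection{Integration in $t$}
In this subsection $w$ and $\PP w$ are tempered. The definitions of $s_\pm$, together with the bound $|f(t,y)-f(t,0)|\le C|y|$, give the following. If $s<s_-$ or $s>s_+$, there are a ball $V$ about $0$ and $\delta>0$ such that, for $y\in V$ and $t,t'\ge0$,
\begin{equation}\label{e:kernel}
\bigl|e^{s(t-t')+\Phi(t',y)-\Phi(t,y)}\bigr|\le Ce^{-\delta|t-t'|}
\quad\text{when }
\begin{cases}t'\le t,&\text{if }s<s_-,\\ t'\ge t,&\text{if }s>s_+.\end{cases}
\end{equation}

\begin{prop}\label{p:below}
Let $s<s_-$. If $0\notin\wf^s(\PP w)$ and $(0,\theta)\notin\wf^s(w)$ for all small $\theta\ne0$, then $0\notin\wf^s(w)$.
\end{prop}

\begin{proof}
Choose $\chi\in C_c^\infty$, and then $\phi\in C_c^\infty(V)$, both equal to $1$ near $0$. Take their supports so small that $\supp\phi\times\supp\chi$ misses $\wf^s(\PP w)$ and $\supp\phi\times\supp\nabla\chi$ misses $\wf^s(w)$. Put $w'=\rho(t)\phi\chi(hD)w$. The operator $\PP$ commutes with $\phi$, and $\phi[\PP,\chi(hD)]$ is of order zero and microsupported in $\supp\phi\times\supp\nabla\chi$. Hence $g=\PP w'\in\HH^s$. Since $w'$ vanishes for small $t$,
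\[
w'(t)=\int_0^te^{\Phi(t')-\Phi(t)}g(t')\,dt' .
\]
By \eqref{e:kernel} and Young's inequality, $w'\in\HH^s$.
\end{proof}

\begin{lem}\label{l:homogeneous}
If $0\notin\wf(\PP w)$, there is $v\in\mathcal E'(\RR^d)$ with $0\notin\wf(w-e^{-\Phi}v)$.
\end{lem}

\begin{proof}
We have $0\notin\wf(\partial_t(e^\Phi w))$. Choose $\phi\in C_c^\infty$ equal to $1$ near $0$, with small support, and let $W(t,\eta)$ be the Fourier transform in $y$ of $\phi e^\Phi w$. For small $\epsilon$, the function $g=1_{\{|\eta|\le\epsilon e^t\}}\partial_tW$ lies in $e^{-Jt}L^2$ for every $J$. Thus $\hat v_0(\eta)=\lim_{t\to\infty}W(t,\eta)$ exists for almost every $\eta$, and
\[
\bigl\|1_{\{|\eta|\le\epsilon e^t\}}(W(t)-\hat v_0)\bigr\|_{L^2}\le\int_t^\infty\|g(t')\|_{L^2}\,dt'=O(e^{-Jt})
\]
for every $J$. As $\phi e^\Phi w$ is tempered, $\int_0^\infty e^{-Nt}\int_{|\eta|\le\epsilon e^t}|\hat v_0|^2\,d\eta\,dt<\infty$ for some $N$. So $v_0\in H^{-\infty}$ and $0\notin\wf(e^\Phi w-v_0)$. Take $v=\phi v_0$.
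\end{proof}

\begin{prop}\label{p:above}
Let $s>s_+$ and $0\notin\wf^s(\PP w)$. There are $w_1\in\HH^s$ and $v\in\mathcal E'(\RR^d)$ with $0\notin\wf(w-w_1-e^{-\Phi}v)$.
\end{prop}

\begin{proof}
Let $b\in C_c^\infty(V\times\RR^d)$ equal $1$ near $0$, with support disjoint from $\wf^s(\PP w)$. Put
\begin{equation}\label{e:backward}
g=b(y,hD)\PP w\in\HH^s,\qquad w_1(t)=-\int_t^\infty e^{\Phi(t')-\Phi(t)}g(t')\,dt' .
\end{equation}
By \eqref{e:kernel}, $w_1\in\HH^s$. Since $\PP w_1=g$, Lemma~\ref{l:homogeneous} applies to $w-w_1$.
\end{proof}

\section{Capacity Argument}\label{s:capacity}

Fix $r\in\RR$, and let $M$ bound both $|r|+|c|$ and $|\nabla_yc|$. The weight
\[
\omega(t,y)=e^{rt-F(t,y)}
\]
satisfies
\begin{equation}\label{e:slow}
|\partial_t\log\omega|\le M,\qquad \omega(t,y)\le e^{Mt|y-y'|}\,\omega(t,y').
\end{equation}
In this section a subscript $t$ on a kernel denotes the rescaling $k_t(y)=e^{td}k(e^ty)$. We use the kernels
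\[
k(y)=e^{-(M+1)\langle y\rangle},\qquad \ell(y)=\langle y\rangle^{-d-1}.
\]
Note that $|\partial^\alpha k|\le C_\alpha k$. By \eqref{e:slow}, the inequality $t\le e^t$ and Schur's test,
\begin{equation}\label{e:schur}
\|\omega^{\pm1}(k_t*g)\|_{L^2(\RR^d)}\le C\|\omega^{\pm1}g\|_{L^2(\RR^d)},\qquad\text{uniformly in }t\ge0 .
\end{equation}

\subsection{Measures of finite energy}

\begin{lem}\label{l:energy}
For finite positive measures $\mu$ of compact support,
\[
I_r(\mu)\asymp\int_0^\infty\|\omega\,(k_t*\mu)\|_{L^2}^2\,dt\asymp\int_0^\infty\|\ell_t*(\omega\mu)\|^2_{L^2}\,dt .
\]
If $I_r(\mu)<\infty$, then $\wf^r(e^{-\Phi}\mu)=\emptyset$.
\end{lem}

\begin{proof}
Let $\beta^\lambda$ be the indicator function of $B(0,\lambda)$, for $\lambda\in\{\frac12,1\}$. Then $\beta^\lambda\lesssim k\lesssim k*\beta^\lambda$, and likewise for $\ell$. By \eqref{e:slow}, $\omega$ varies by a bounded factor on balls of radius $e^{-t}$. Using \eqref{e:schur} and Young's inequality, we get
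\[
\|\omega(k_t*\mu)\|\asymp\|\omega(\beta^\lambda_t*\mu)\|\asymp\|\beta^\lambda_t*(\omega\mu)\|\asymp\|\ell_t*(\omega\mu)\|
\]
for both values of $\lambda$. The square of the third norm is
\[
\iint(\beta^\lambda*\beta^\lambda)_t(y-y')\,\omega(t,y)\omega(t,y')\,d\mu(y)\,d\mu(y').
\]
Since $\beta^{1/2}*\beta^{1/2}\lesssim\beta^1\lesssim\beta^1*\beta^1$, this is comparable to the inner integral in $I_r(\mu)$. The last assertion holds because $|e^{rt}\chi(hD)(e^{-\Phi}\mu)|\lesssim\ell_t*(\omega\mu)$ for every $\chi\in C_c^\infty$.
\end{proof}

In particular $I_r^{1/2}$ is comparable to a norm. So if $\mu_1,\mu_2,\dots$ have finite energy and lie in a fixed ball, then $\sum\epsilon_j\mu_j$ has finite mass and energy for suitable $\epsilon_j>0$.

\begin{lem}\label{l:polar}
Let $V$ be a ball.
\begin{enumerate}
\item If $\omega(t_j,\cdot)\ge c_0>0$ on $V$ for a sequence $t_j\to\infty$, then $V$ is $r$-polar. This holds for small balls about $0$ if $r>s_*$.
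\item If $\omega\le Ce^{-\delta t}$ on $(0,\infty)\times V$ with $\delta>0$, then $V$ is not $r$-polar. This holds for small balls about $0$ if $r<s_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $V$ by $O(e^{td})$ disjoint cubes $Q$ of diameter less than $e^{-t}$. For $\mu$ supported in $V$, the Cauchy--Schwarz inequality gives
\[
e^{td}\int\mu(B(y,e^{-t}))\,d\mu(y)\ge e^{td}\sum_Q\mu(Q)^2\gtrsim\mu(V)^2 .
\]
In case (1), each interval $[t_j,t_j+1]$ therefore contributes at least a fixed multiple of $\mu(V)^2$ to $I_r(\mu)$. In case (2), Lebesgue measure on a smaller closed ball has finite energy. The assertions about $s_*$ follow from $|F(t,y)-F(t,0)|\le Mt|y|$.
\end{proof}

\subsection{Polar sets are removable}

\begin{prop}\label{p:removable}
Let $v\in\mathcal E'(\RR^d)$ and let $V$ be open. Suppose that $V\times\{0\}$ misses $\wf^r(e^{-\Phi}v)$ and that $V\cap\supp v$ is $r$-polar. Then $v=0$ in $V$.
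\end{prop}

\begin{proof}
After multiplying $v$ by an arbitrary element of $C_c^\infty(V)$, we may assume that $K=\supp v$ is a compact $r$-polar subset of $V$. Suppose $K\neq\emptyset$. Put $w(t)=e^{rt-\Phi(t)}v$, and let $\Pi_R$ be the projection onto frequencies $|\eta|\le R$. By compactness of $K$, there is $\epsilon>0$ such that
\[
A(t)=\|\Pi_{\epsilon e^t}w(t)\|_{L^2}\quad\text{belongs to }L^2(0,\infty).
\]

\emph{Step 1: for an integer $N>M+1$,}
\begin{equation}\label{e:upgrade}
\int_0^\infty\|\langle hD\rangle^{-N}w(t)\|_{L^2}^2\,dt<\infty .
\end{equation}
For $\tau\ge0$ we have $w(t)=a\,w(t+\tau)$, where $a=e^{\Phi(t+\tau)-\Phi(t)-r\tau}$ satisfies $|\partial_y^\alpha a|\le C_\alpha e^{(M+1)\tau}$. Let $R=\epsilon e^{t+\tau}/2$, and choose $N_0$ with $v\in H^{-N_0}$. The two projections in $\Pi_Ra(1-\Pi_{2R})$ have separated frequencies, so this operator has norm $O(e^{(M+1)\tau}R^{-J})$ from $H^{-N_0}$ to $L^2$, for every $J$. Also $\|w(t+\tau)\|_{H^{-N_0}}\lesssim R^{M+1}$. Therefore
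\[
\|\Pi_Rw(t)\|_{L^2}\lesssim e^{(M+1)\tau}\bigl(A(t+\tau)+e^{-t}\bigr).
\]
Since $\|\langle hD\rangle^{-N}w(t)\|\lesssim\sum_{\tau=0}^\infty e^{-N\tau}\|\Pi_{\epsilon e^{t+\tau}/2}w(t)\|$, this proves \eqref{e:upgrade}.

\emph{Step 2: for each $\delta>0$ there is $0\le g\in C_c^\infty((0,\infty)\times\RR^d)$ with}
\begin{equation}\label{e:potential}
\|g/\omega\|_{L^2}\le\delta,\qquad\int_0^\infty k_t*g(t)\,dt>1\ \text{ on }K .
\end{equation}
Suppose not. The functions $\int k_t*g(t)\,dt$, with $g\ge0$ and $\|g/\omega\|\le\delta$, then form a convex subset of $C(K;\RR)$ disjoint from the open convex set of functions greater than $1$. By the Hahn--Banach theorem, a nonzero real measure $\mu$ on $K$ separates the two sets. It is bounded below on the second set, so $\mu\ge0$, and its infimum there is $\mu(K)$. Thus $\iint g\,(k_t*\mu)\,dy\,dt\le\mu(K)$ for all these $g$. Taking the supremum gives $\delta\|\omega(k_t*\mu)\|_{L^2(dt\,dy)}\le\mu(K)$. By Lemma~\ref{l:energy}, this contradicts the polarity of $K$.

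\emph{Step 3: truncation.} Take $g$ as in \eqref{e:potential} and put $G(t)=\int_0^tk_{t'}*g(t')\,dt'$. Since $g\ge0$ and $t'\le t$,
\[
|(h\partial_y)^\alpha G|\le C_\alpha G,\qquad|(h\partial_y)^\alpha(k_t*g)|\le C_\alpha\,k_t*g,
\]
with constants independent of $g$. Let $\varphi\in C_c^\infty(\RR^d)$, and set
\[
\Theta(t)=\varphi\,\partial_t\bigl[\rho(G(t))\bigr]=\varphi\,\rho'(G(t))\,k_t*g(t).
\]
This is smooth and vanishes for large $t$, and $\int_0^\infty\Theta\,dt=\varphi$ near $K$. Since $\rho'$ is supported in $[0,1]$, we have $|(h\partial_y)^\alpha\Theta|\le C_\alpha\,k_t*g$. Also $|(h\partial_y)^\alpha e^{\Phi-rt}|\le C_\alpha\omega^{-1}$. By \eqref{e:upgrade} and \eqref{e:schur},
\begin{align*}
|\langle v,\varphi\rangle|&=\Bigl|\int_0^\infty\langle w(t),e^{\Phi-rt}\Theta(t)\rangle\,dt\Bigr|
\le C\|\langle hD\rangle^N(e^{\Phi-rt}\Theta)\|_{L^2(dt\,dy)}\\
&\le C'\|\omega^{-1}(k_t*g)\|_{L^2(dt\,dy)}\le C''\delta .
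\end{align*}
The constants do not depend on $\delta$. Hence $v=0$, a contradiction.
\end{proof}

\begin{cor}\label{c:support}
If $s>s_*$, there is a ball $V$ about $0$ such that, for all $v\in\mathcal E'$ and $y\in V$, we have $(y,0)\in\wf^s(e^{-\Phi}v)$ if and only if $y\in\supp v$.
\end{cor}

\begin{proof}
Take $V$ to be $s$-polar, by Lemma~\ref{l:polar}. If $(y,0)\notin\wf^s(e^{-\Phi}v)$, apply Proposition~\ref{p:removable} with $r=s$ to a small neighborhood of $y$. The converse is immediate.
\end{proof}

\section{Proofs of the Theorems}\label{s:proofs}

We use two families whose construction is postponed to Section~\ref{s:construction}.

\begin{lem}\label{l:examples}
If $s\le s_+$, there is $w$ with $\partial_t^jw\in\HH^r$ for all $j$ and all $r<s$, such that $0\notin\wf^s(\PP w)$ and $0\in\wf^s(w)$. If $s_-\le s\le s_+$, we can also arrange that $\wf(w)=\{0\}$.
\end{lem}

Lemma~\ref{l:dictionary}(2) applies to these families. It also applies to $e^{-\Phi}v$ for any $v\in\mathcal E'$, and $\PP(e^{-\Phi}v)=0$.

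\begin{proof}[Proof of Theorem~\ref{t:sets}]
Assume (a). Take $w$ from Lemma~\ref{l:dictionary}(1) and $v$ from Proposition~\ref{p:above}. For $\sigma\le s$, the sets $\WF^\sigma(u)$ and $\wf^\sigma(e^{-\Phi}v)$ agree near $q$. Choose a small ball $V$ about $0$. Taking $\sigma=s$, Corollary~\ref{c:support} gives $K\cap V=\supp v\cap V$. Taking $\sigma=r$, we see that $V\times\{0\}$ misses $\wf^r(e^{-\Phi}v)$. By Proposition~\ref{p:removable}, every $r$-polar relatively open subset of $K\cap V$ is empty.

Assume (b), with $V$ a small ball. Each nonempty member of a countable base of $K\cap V$ contains the support of a nonzero measure $\mu_j$ of finite energy. A suitable sum $\mu=\sum\epsilon_j\mu_j$ has finite energy and satisfies $\supp\mu\cap V=K\cap V$. Let $u$ correspond to $e^{-\Phi}\mu$. Then $q\notin\WF(P_0u)$. Lemma~\ref{l:energy} gives $q\notin\WF^r(u)$, and Corollary~\ref{c:support} gives $\WF^s(u)\cap L=K$ near $q$.
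\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) For $s<s_-$, combine Lemma~\ref{l:dictionary}(1) with Proposition~\ref{p:below}. For $s_-\le s\le s_+$, Lemma~\ref{l:examples} gives a counterexample whose wavefront set near $q$ is $\{q\}$. For $s>s_+$, take $w=e^{-\Phi}v$ with $v\in C_c^\infty$ and $v(0)\ne0$. All $y$-derivatives of $w$ lie in one space $\HH^{-N}$, so $\wf(w)\subset\{\theta=0\}$. This set is disjoint from $\Gamma_q$, while $0\in\wf^s(w)$ by Corollary~\ref{c:support}.

(2) For $s\le s_+$, Lemma~\ref{l:examples} disproves $(B_{r,s})$ for every $r<s$. Let $s>s_+$. If $q$ has an $r$-polar neighborhood, Theorem~\ref{t:sets} applied to $K=\WF^s(u)\cap L$ shows that $K$ is empty near $q$. If it has none, choose nonzero measures $\mu_j$ of finite energy supported in $B(0,1/j)$. A suitable sum $\mu=\sum\epsilon_j\mu_j$ has finite energy, and $0\in\supp\mu$. By Lemma~\ref{l:energy} and Corollary~\ref{c:support}, $e^{-\Phi}\mu$ is a counterexample.

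(3) This is contained in Lemma~\ref{l:polar}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:classical}]
Here $F=tf(y)+O(1)$ near $0$, so $s_-=s_*=s_+=f(q)$. This gives (1). By Lemma~\ref{l:polar}, a small ball is $r$-polar if $f\le r$ on it, and is not $r$-polar if $f>r$ at one of its points. This gives (2).

For (3), let $\alpha_0=d-2(f(q)-r)$. We may assume $\alpha_0>0$ in proving the lower bound. Given $0<\alpha<\alpha_0$, we have $2r+d-2f\ge\alpha$ near $q$. By Theorem~\ref{t:sets}, $\WF^s(u)\cap V$ carries a nonzero measure with
\[
\int_0^\infty\!\!\int e^{\alpha t}\mu(B(y,e^{-t}))\,d\mu(y)\,dt<\infty .
\]
Equivalently, $\iint|y-y'|^{-\alpha}d\mu\,d\mu<\infty$. So the dimension is at least $\alpha$, by \cite[Chapter 8]{Ma}.

Conversely, let $\alpha\in[0,d]$ exceed $\alpha_0$. Choose a compact set $K\ni q$ that is the support of a measure with $\mu(B(y,\rho))\asymp\rho^\alpha$ for $y\in K$ and $\rho\le1$. A point, a self-similar Cantor set or a cube will do. The restrictions of $\mu$ to small closed balls near $q$ have finite $r$-energy, so Theorem~\ref{t:sets} applies to $K$.
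\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
By Lemmas~\ref{l:dictionary}(1) and \ref{l:homogeneous}, we may replace $u$ by $e^{-\Phi}v$. Regard $v$ as a constant family. Then $\wf(v)=\wf(e^{-\Phi}v)$ misses $\{0\}\times\{|\theta|=\epsilon\}$ for small $\epsilon>0$. Hence $\chi(hD)\phi v\in\bigcap_s\HH^s$, for some $\phi$ equal to $1$ near $0$ and some $\chi$ equal to $1$ near $\{|\theta|=\epsilon\}$. By Plancherel's theorem, $\phi v$ is smooth.

If $s<s_*$, then $|e^{st-\Phi}|\le Ce^{-\delta t}$ for $y$ near $0$, so $0\notin\wf^s(e^{-\Phi}v)$. If $0\in\supp v$, Corollary~\ref{c:support} gives $0\in\wf^s(e^{-\Phi}v)$ for every $s>s_*$. If $0\notin\supp v$, then $0\notin\wf(e^{-\Phi}v)$. Both cases are realized by $v\in C_c^\infty$.
\end{proof}

\section{Construction of Solutions}\label{s:construction}

We now prove Lemma~\ref{l:examples}.

\subsection{$s_-\le s\le s_+$ case}
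Let $\Omega(t)=e^{2st-2F(t,0)}$, and note that $\log\Omega$ is Lipschitz. We claim that for all $A,t_0>0$ there are $t_0\le a<b$ with
\begin{equation}\label{e:hardy}
\int_a^b\Omega\,dt>A\bigl(\Omega(a)+\Omega(b)\bigr).
\end{equation}
Suppose this fails for some $A$ and $t_0$.

If $\Omega$ is integrable, then $\Omega\to0$. So $Y(t)=\int_t^\infty\Omega$ satisfies $\Omega\lesssim Y\le A\Omega=-AY'$ for $t\ge t_0$. Hence $\Omega(t+T)\lesssim e^{-T/A}\Omega(t)$, and $s_-\ge s+1/(2A)$.

If $\Omega$ is not integrable, then $Y(t)=\int_{t_0}^t\Omega$ tends to infinity. So $\Omega\lesssim Y\le2A\Omega=2AY'$ for large $t$. Hence $\Omega(t+T)\gtrsim e^{T/(2A)}\Omega(t)$, and $s_+\le s-1/(4A)$. Both conclusions contradict the assumption on $s$, which proves the claim.

For $j\ge1$, choose $a_j<b_j$ satisfying \eqref{e:hardy} with $A=4^j$, and such that $a_j\ge2^j$ and $a_{j+1}>b_j+2$. Put $m_j=\int_{a_j}^{b_j}\Omega$. Let $\psi_j$ equal $1$ on $[a_j,b_j]$ and be supported in $[a_j-1,b_j+1]$, with derivatives bounded uniformly in $j$. With $0\ne\varphi\in C_c^\infty(B(0,1))$, set
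\[
w=\sum_jw_j,\qquad w_j=m_j^{-1/2}\psi_j(t)\,e^{-\Phi(t,y)}\,t^{d/2}\varphi(ty).
\]
On the support of $w_j$ we have $F(t,y)=F(t,0)+O(1)$. Therefore $\|w_j\|_{\HH^s}\asymp1$. The supports are disjoint, so $w\notin\HH^s$.

In $\PP w_j$, the derivative falls either on $\psi_j$ or on $t^{d/2}\varphi(ty)$, and in the second case it gains a factor $t^{-1}$. Thus
\[
\|\PP w_j\|_{\HH^s}^2\lesssim m_j^{-1}\bigl(\Omega(a_j)+\Omega(b_j)\bigr)+a_j^{-2}\lesssim4^{-j},
\]
and $\PP w\in\HH^s$.

Each $y$-derivative of $w_j$ costs a factor $O(t)$, and each $t$-derivative a bounded factor. Hence $\partial_t^l\partial_y^\alpha w\in\HH^r$ for all $l$, $\alpha$ and $r<s$. It follows that $(1-\chi(hD))w$ lies in every $\HH^\sigma$ when $\chi\in C_c^\infty$ equals $1$ near $0$. Also $w$ is supported in $|y|\le1/t$. So $\wf(w)\subset\{0\}$, and $w\notin\HH^s$ forces $0\in\wf^s(w)$.

\subsection{$s<s_-$ case}
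Take $V$ as in \eqref{e:kernel}, and $\varphi\in C_c^\infty(V)$ with $\varphi(0)\ne0$. Let $t_j=2^j$ for $j\ge1$, and set
\[
w=\sum_jw_j,\qquad w_j=\rho(t-t_j+1)\,e^{-st_j+\Phi(t_j,y)-\Phi(t,y)}\,\varphi(y)\exp(ie^{t_j}y_1).
\]
Each $w_j$ vanishes for $t\le t_j-1$. By \eqref{e:kernel},
\begin{equation}\label{e:packets}
\|e^{st}\partial_t^lw_j(t)\|_{L^2}\le C_le^{-\delta|t-t_j|}.
\end{equation}
So $\partial_t^lw\in\HH^r$ for all $l$ and all $r<s$. The family $\PP w_j$ is supported in $t_j-1\le t\le t_j$. There $e^{st}\PP w_j$ is an amplitude bounded in $C_c^\infty$ times $\exp(ie^{t_j-t}y_1/h)$. Hence $\wf(\PP w)\subset\{|\theta|\ge1\}$.

Let $b\in C_c^\infty(\RR^{2d})$ with $b(0,0)\ne0$. Choose $T>0$ so that $b(0,\theta)\ne0$ for $|\theta|\le e^{-T}$. For $t=t_j+\tau$ with $\tau\in[T,T+1]$, \eqref{e:packets} gives
\[
e^{st}w(t)=a_{j,\tau}(y)\exp(ie^{-\tau}y_1/h)+o_{L^2}(1)\qquad\text{as }j\to\infty .
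\]
Here $a_{j,\tau}$ is bounded in $C_c^\infty$, and $|a_{j,\tau}|\ge c_T|\varphi|$ with $c_T>0$. Up to an error $O(h)$, the operator $b(y,hD)$ multiplies the first term by $b(y,(e^{-\tau},0,\dots,0))$. So $\|e^{st}b(y,hD)w(t)\|_{L^2}$ is bounded below on infinitely many disjoint unit intervals. Thus $0\in\wf^s(w)$, and Lemma~\ref{l:examples} is proved. \qed

\section{Iterative Regularity}\label{s:iterative}

We return to a general $P$. Let $\mathcal M$ be the set of operators in $\Psi^1(X)$ whose principal symbol has a representative vanishing on $\Lambda$. We say that $u$ is of class $I^{(s),k}$ at $q$ if there is a neighborhood of $q$ disjoint from $\WF^s(A_1\cdots A_ju)$ for all $0\le j\le k$ and all $A_1,\dots,A_j\in\mathcal M$. This is the iterative regularity of Hassell, Melrose and Vasy \cite{HMV}, as localized in \cite[Section 6]{HV}.

\begin{thm}\label{t:iterative}
Let $s>s_+$ and $k\ge0$. Suppose $q$ has an $r$-polar neighborhood in $L$, as is the case if $r>s_*$. If $q\notin\WF^r(u)$ and $Pu$ is of class $I^{(s-m+1),k}$ at $q$, then $u$ is of class $I^{(s),k}$ at $q$.
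\end{thm}

For $r>s_1$, Haber and Vasy \cite[Theorem 6.3]{HV} prove this when $s\ge r+1$, or when $u$ is already of class $I^{(r),k}$. In the remark following that theorem they conjecture that $s>r>s_1$ is enough. Since $s_1\ge s_+\ge s_*$, Theorem~\ref{t:iterative} contains this conjecture.

\begin{proof}
By Egorov's theorem, the classes $I^{(s),k}$ are preserved by the reduction of Lemma~\ref{l:normal}, with the usual shift of order. So we take $P=P_0$. Theorem~\ref{t:main} gives $q\notin\WF^s(u)$.

Near $q$, the hypothesis says that $D_y^\alpha P_0u$ is microlocally $H^s$ for $|\alpha|\le k$, and that $P_0u$ is microlocally $H^{s+k}$ off $L$. In particular $u$ is microlocally $H^{s+k+1}$ where $z\ne0$. Let $w=\TT(\psi u)$. As $D_y$ commutes with $\TT$, \eqref{e:intertwine} and \eqref{e:projection} give $0\notin\wf^s(D_y^\alpha\PP w)$ for $|\alpha|\le k$.

Form $g$ and $w_1$ as in \eqref{e:backward}, with $b$ of sufficiently small support. By the Leibniz rule, $D_y^\alpha g\in\HH^s$ for $|\alpha|\le k$. Applying $D_y^\alpha$ to the kernel in \eqref{e:kernel} costs only a factor $C(1+|t-t'|)^{|\alpha|}$. Hence $D_y^\alpha w_1\in\HH^s$ as well. Since $0\notin\wf^s(w)$, Corollary~\ref{c:support} shows that the distribution $v$ of Proposition~\ref{p:above} vanishes near $0$. So $0\notin\wf(w-w_1)$. By \eqref{e:projection}, $q\notin\WF^s(D_y^\alpha u)$ for $|\alpha|\le k$.

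By Taylor's formula, on a fixed neighborhood of $q$ every element of $\mathcal M$ is a combination of $1,D_{y_1},\dots,D_{y_d},P_0$ with coefficients in $\Psi^0$. The commutators of these generators with one another and with $\Psi^0$ lie in $\Psi^0$. So a product of at most $k$ elements of $\mathcal M$ is, microlocally, a sum of terms $BD_y^\alpha P_0^l$ with $B\in\Psi^0$ and $|\alpha|+l\le k$. We have just treated the terms with $l=0$. Those with $l\ge1$ are controlled by the hypothesis on $P_0u$.
\end{proof}

\end{document}
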